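\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\MO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Projectivity of singular algebraic spaces]{On the projectivity of singular algebraic spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14A20, 13A35.}
\keywords{algebraic spaces, rational curves, positive characteristic}

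\begin{abstract}
Let $X$ be a proper $\mathbb Q$-factorial algebraic space over an algebraically closed field of positive characteristic, which is strongly $F$-regular away from finitely many points. We prove that either $X$ is projective, or it contains a rational curve $C$ with $-[C]\in\NE(X)$. In dimension three, and in every positive characteristic, it is enough that $X$ is klt away from finitely many points. Both results hold over a base and follow from an ampleness theorem for adjoint divisors. The minimal model program is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about proper algebraic spaces is to understand what prevents them from being projective. Peternell conjectured that a non-projective Moishezon manifold must contain a rational curve, and he proved this in dimension three \cite{Pet86}. In characteristic $0$ the conjecture is now a theorem, also for mildly singular spaces, by \cite{Sho96} and \cite{BCHM}. Its sharpest form is due to Villalobos-Paz \cite{VP21}: a proper $\mathbb Q$-factorial klt space $X$ is non-projective if and only if it contains a rational curve $C$ such that $-[C]\in\NE(X)$.

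These proofs in arbitrary dimension start from a projective resolution of $X$ and run a minimal model program. Neither step is available in the literature in positive characteristic and higher dimension. In this paper we give a direct argument, based on the Frobenius morphism, which applies to singular spaces and even allows some singularities that are not log canonical. Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{Projectivity and rational curves}
Our first result holds in any dimension.

\begin{thm}\label{t-main}
Let $f\colon X\to S$ be a proper morphism from a normal $\mathbb Q$-factorial algebraic space to a variety over $k$. Assume that $X$ is strongly $F$-regular outside a closed subset which is finite over $S$.

Then $f$ is not projective if and only if some fibre of $f$ contains a rational curve $C$ such that $-[C]\in\NE(X/S)$.
\end{thm}

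In particular, a proper $\mathbb Q$-factorial space with arbitrary isolated singularities is projective as soon as it contains no rational curve. We also obtain Kleiman's criterion for these spaces.

\begin{cor}\label{c-kleiman}
Let $f\colon X\to S$ be as in Theorem \ref{t-main}, and let $L$ be a line bundle which has positive degree on every curve contained in a fibre. Then $f$ is projective. If moreover $L$ is positive on $\NE(X/S)\setminus\{0\}$, then $L$ is $f$-ample.
\end{cor}

For $\mathbb Q$-factorial klt spaces in characteristic $0$, both statements are in \cite{VP21}.

\subsection{Threefolds}
Strong $F$-regularity is more restrictive than the klt condition, and a klt threefold may fail to be strongly $F$-regular along a curve. A second, valuative, argument takes care of such curves.

\begin{thm}\label{t-three}
The conclusion of Theorem \ref{t-main} also holds if $X$ is a normal $\mathbb Q$-factorial algebraic space of dimension three which is klt outside a closed subset that is finite over $S$.
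\end{thm}

There is no restriction on $p$. Koll\'ar \cite[Theorem 5.1.4]{Kol91} found a curve $C$ with $-[C]\in\NE(X)$ on non-projective $\mathbb Q$-factorial threefolds; the point of Theorem \ref{t-three} is that $C$ can be chosen rational. The method of \cite{VP21} applies to klt threefolds whenever the necessary minimal model program is available. We do not obtain the general klt case in dimension at least four; see Remark \ref{r-limit}.

\subsection{Ampleness of adjoint divisors}
Both theorems are deduced from the following result, which exhibits an ample class.

\begin{thm}\label{t-ample}
Let $(X,\Delta)$ be a pair and let $f\colon X\to S$ be a proper surjective morphism onto a variety over $k$. Assume that, for some closed subset $\Sigma_0\subseteq X$ which is finite over $S$, one of the following holds:
\begin{enumerate}
\item[(a)] $(X,\Delta)$ is strongly $F$-regular outside $\Sigma_0$;
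\item[(b)] $\dim X=3$ and $(X,\Delta)$ is klt outside $\Sigma_0$.
\end{enumerate}
Let $H$ be an $f$-big Cartier divisor. Then there exists $\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, and $N$ is an $f$-nef $\mathbb R$-line bundle which is positive on every rational curve contained in a fibre, then
$$K_X+\Delta+\varepsilon H+tN$$
is $f$-ample for all $t\gg0$.
\end{thm}

We briefly describe the proof. We cut a fibre repeatedly by sections of adjoint classes. Each section is defined only on the zero scheme of the previous ones, and is never extended to $X$. We show that every component $W$ which appears satisfies a subadjunction inequality. For components which meet the strongly $F$-regular locus, this uses the successive $F$-threshold functions of Cascini, Tanaka and Xu \cite[\S3.2]{CTX}, together with the duality underlying Schwede's $F$-adjunction \cite{Sch09}. Bend and break then shows that the adjoint class is big on $W$, so that we can cut again. When nothing is left, the Nakai--Moishezon criterion applies.

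The subadjunction inequalities are proven in Section \ref{s-cut}, Theorem \ref{t-ample} in Section \ref{s-ample}, and the remaining statements in Section \ref{s-proj}.

\section{Preliminary results}

\subsection{Notation and conventions}
Algebraic spaces are separated and of finite type over $k$, and normal spaces are assumed to be irreducible. A \emph{variety} is an integral algebraic space which is a scheme. A curve is \emph{rational} if its normalisation is $\mathbb P^1$. Fibres are taken over closed points. Recall that an algebraic space is a scheme near each of its points of codimension at most one \cite[Tag 0ADD]{Stacks}.

A \emph{pair} $(X,\Delta)$ consists of a normal space $X$ and an effective $\mathbb Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb Q$-Cartier. An \emph{$\mathbb R$-line bundle} is an element of $\Pic(X)\otimes\mathbb R$, written additively. Let $f\colon X\to S$ be proper. An $\mathbb R$-line bundle is \emph{$f$-ample} if it is a positive combination of $f$-ample line bundles, and $f$ is \emph{projective} if an $f$-ample line bundle exists. We denote by $\NE(X/S)$ the closed convex cone spanned by the curves in the fibres, inside the finite dimensional space $N_1(X/S)$.

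If $X$ is integral, Chow's lemma \cite[IV.3.1]{Knu71} gives a proper birational morphism $\pi\colon Y\to X$ from a normal variety which is projective over $S$. We call it a \emph{Chow model}. If $f$ is surjective, a Cartier divisor $H$ is \emph{$f$-big} if $\pi^*H$ is big on the generic fibre of $Y\to S$.

Let $W$ be a normal proper space of dimension $d\ge1$. For Weil $\mathbb R$-divisors on $W$, we write $D\succeq D'$ if $D-D'$ is $\mathbb R$-linearly equivalent to an effective $\mathbb R$-divisor. Let $A_W$ be the push-forward of an effective ample divisor on a Chow model of $W$. Any Weil $\mathbb R$-divisor $B$ satisfies $bA_W\succeq B$ for $b\gg0$. We say that $D$ is \emph{big} if $D\succeq\delta A_W$ for some $\delta>0$. This does not depend on $A_W$, it is an open condition in any finite dimensional space of divisors, and it is preserved by adding a nef $\mathbb R$-line bundle. If $D$ is big and Cartier, then $h^0(W,mD)$ grows at least like $m^d$ for divisible $m$. An $\mathbb R$-line bundle on an integral proper space is big if its pull-back to the normalisation is big.

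We denote by $F$ the absolute Frobenius morphism, and we always write $q=p^e$. An additive map $\psi$ between $\MO_X$-modules is \emph{$q^{-1}$-linear} if $\psi(x^qy)=x\psi(y)$ for all local functions $x$. If $I$ is an ideal, $I^{[q]}$ is the ideal generated by the $q$-th powers of its sections.

\subsection{Preliminaries}
We begin with two consequences of bigness.

\begin{lem}\label{l-section}
Let $Z\subseteq X$ be a closed subspace which is proper over $k$. Let $L$ be an $\mathbb R$-line bundle on $X$ which is big on each positive dimensional irreducible component of $Z$.

Then we can write $L=\sum_j\alpha_jP_j$, with $0<\alpha_j\le1$ and $P_j\in\Pic(X)$, and find $s_j\in H^0(Z,P_j)$ such that the non-vanishing locus of $\prod_js_j$ is affine and dense in $Z$.
\end{lem}

\begin{proof}
Since bigness is open, $L$ is a positive combination of line bundles which are big on each positive dimensional component. Let $P$ be one of them, and fix a dense affine open subset $U\subseteq Z$. Let $\overline Z$ be the disjoint union of the normalisations of the components of $Z$. Let $\mathfrak c\subseteq\MO_{Z_{\rm red}}$ be the product of the conductor and the ideal of $Z\setminus U$. It is also an ideal of $\MO_{\overline Z}$, and it is trivial at each generic point.

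On a component of $\overline Z$ of dimension $d\ge1$, we have $h^0(mP\otimes\MO/\mathfrak c)=O(m^{d-1})$. Hence, for divisible $m$, there is a section of $mP$ on $Z_{\rm red}$ which vanishes on $Z\setminus U$ but at no generic point. For $e\gg0$ the morphism $F^e\colon Z\to Z$ factors through $Z_{\rm red}$, so the $q$-th power of this section lifts to $Z$ (cf.\ \cite{Keel99}). The product of the sections obtained in this way has non-vanishing locus contained in $U$, and therefore affine. Replacing each $P_j$ and $s_j$ by a power, we get $\alpha_j\le1$.
\end{proof}

The next lemma is our substitute for an ample divisor.

\begin{lem}\label{l-ideal}
Let $f\colon X\to S$ be a proper surjective morphism from a normal space to an affine variety, and let $H$ be an $f$-big Cartier divisor. Then there exist an integer $m>0$ and a non-zero coherent ideal $\fa\subseteq\MO_X$ such that, for any coherent ideal $\fg\subseteq\MO_X$, the sheaf $\fg\fa^l\otimes\MO_X(lmH)$ is globally generated for $l\gg0$.
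\end{lem}

\begin{proof}
Let $\pi\colon Y\to X$ be a Chow model, embedded in $\mathbb P^n_S$ with hyperplane class $A$. By Kodaira's lemma, $m\pi^*H\sim A+E$ for some $m>0$ and some effective Cartier divisor $E$. The coordinates of $\mathbb P^n_S$, multiplied by the equation of $E$, are sections of $mH$ on $X$. Let $\fa$ be their base ideal. Then $Y\subseteq\mathbb P^n_X$ is the closure of the graph of the map that they define. Thus $Y=\operatorname{Proj}_X\bigoplus_i\fa^i$ and $\fa\MO_Y=\MO_Y(-E)$.

Fix $j\gg0$. By Serre's theorems, $\fg\MO_Y\otimes\MO_Y(jA)$ is globally generated and $\pi_*(\fg\fa^j\MO_Y)=\fg\fa^j$. Hence there is an ideal $\mathfrak c\subseteq\fg\fa^j$ such that $\mathfrak c\otimes\MO_X(jmH)$ is globally generated and $\mathfrak c\MO_Y=\fg\fa^j\MO_Y$. The graded modules $\bigoplus_i\mathfrak c\fa^i\subseteq\bigoplus_i\fg\fa^{i+j}$ define the same sheaf on $Y$, so $\mathfrak c\fa^i=\fg\fa^{i+j}$ for $i\gg0$. As $\fa\otimes\MO_X(mH)$ is globally generated, we are done.
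\end{proof}

\subsection{The trace map}\label{ss-trace}
We refer to \cite{Sch09,SS10} for the material recalled here. It is compatible with \'etale morphisms, and so it makes sense on algebraic spaces.

Let $(X,\Delta)$ be a pair of dimension $n$, and let $\mathcal L_e=\MO_X(\lfloor(1-q)(K_X+\Delta)\rfloor)$. We regard its sections as rational sections of $\omega_X^{\otimes(1-q)}$. The trace map $\Tr^e\colon\mathcal L_e\to\MO_X$ is the $q^{-1}$-linear map given by $\Tr^e(\sigma)=\mathrm C^e(\sigma\theta^q)/\theta$, where $\mathrm C$ is the Cartier operator and $\theta$ is any non-zero rational $n$-form. Since $\mathrm C$ fixes logarithmic forms, we have
\begin{equation}\label{e-log}
\Tr^e(y^q\theta^{1-q})=y\qquad\text{if}\quad\theta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\ne0.
\end{equation}

The pair is \emph{strongly $F$-regular} at a point of an \'etale chart if, for each non-zero germ of a function $g$, there is $e>0$ such that $\Tr^e(g\mathcal L_e)=\MO_X$ at that point. The locus $\Sigma(X,\Delta)$ where this fails is closed.

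Fix $r>0$ such that $D=r(K_X+\Delta)$ is Cartier, and set
$$\mathcal R_j=\MO_X(\lfloor-j(K_X+\Delta)\rfloor),\qquad\mathcal R=\bigoplus_{j=0}^{r-1}\mathcal R_j,\qquad a=\Big\lfloor\frac{q-1}r\Big\rfloor.$$
Then $\mathcal L_e=\mathcal R_j(-aD)$, where $j=q-1-ar$. Composing with the projection onto this summand, we view the trace as a map
$$\Tr^e\colon\mathcal R(-aD)\to\MO_X.$$
The advantage is that $\mathcal R$ does not depend on $e$.

\begin{lem}\label{l-threshold}
Let $\fa$ be a non-zero coherent ideal. There exists $c>0$ such that $\Tr^e(\fa^i\mathcal L_e)=\MO_X$ outside $\Sigma(X,\Delta)$, for all sufficiently divisible $e$ and all $0\le i\le c(q-1)$.
\end{lem}

\begin{proof}
By quasi-compactness, we may work near a point of an \'etale chart of $X\setminus\Sigma(X,\Delta)$. Pick $0\ne g\in\fa$. There are $q_0=p^{e_0}$ and $\sigma\in\mathcal L_{e_0}$ with $\Tr^{e_0}(g\sigma)=1$. Iterating, $(g\sigma)^{(q-1)/(q_0-1)}$ has trace $1$ whenever $e_0$ divides $e$. We may take $c=1/(q_0-1)$.
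\end{proof}

\subsection{Bend and break}
We will use the following three results, valid for any projective variety $V$ over $k$. In the last two, $g\colon C\to V$ is a non-constant morphism from a smooth projective curve.
\begin{enumerate}
\item[(B1)] If an $\mathbb R$-Cartier divisor on $V$ is not pseudo-effective, then it is negative on the members of some covering family of curves (\cite{BDPP}, \cite[Theorem 2.22]{FL17}).
\item[(B2)] If $g(C)$ meets the smooth locus of $V$, then \cite[I.2.16]{Kol96}
$$\dim_{[g]}\Hom(C,V)\ge\dim\Hom(g^*\Omega_V,\MO_C)-\dim\operatorname{Ext}^1(g^*\Omega_V,\MO_C).$$
\item[(B3)] Let $M$ be an ample $\mathbb Q$-divisor and $B\subseteq C$ a finite non-empty set. If $g$ moves in a positive dimensional family which fixes $g|_B$, then there is a rational curve $\Gamma$ meeting $g(B)$ with $M\cdot\Gamma\le2\deg(g^*M)/|B|$ (\cite{MM86}, \cite[Proposition 3.5]{Deb01}).
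\end{enumerate}
The curves given by (B1) may pass through the singular locus. We compensate for this with a variant of the Mather--Jacobian canonical class of \cite{dFD14,Ish13}.

\begin{lem}\label{l-bb}
Let $V$ be a normal projective variety of dimension $d\ge1$ and let $V^\circ\subseteq V$ be a non-empty open subset. Let $A$ be an ample $\mathbb R$-divisor and $N$ a nef $\mathbb R$-line bundle. Then either $K_V+A+tN\succeq0$ for some $t>0$, or there is a rational curve $\Gamma$ meeting $V^\circ$ such that $N\cdot\Gamma=0$.
\end{lem}

\begin{proof}
We may assume that $V^\circ$ is smooth. Choose a projective birational morphism $\rho\colon V'\to V$ from a normal variety, which is an isomorphism over the smooth locus, such that $\mathcal Q=\rho^*\Omega_V/\text{torsion}$ is locally free and $\operatorname{Fitt}_d(\Omega_V)\MO_{V'}=\MO_{V'}(-J)$ is invertible. Let $K'=c_1(\mathcal Q)+J$. This is a Cartier class, and $\rho_*K'=K_V$ because $V$ is normal.

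Suppose that $g\colon C\to V$ meets $V^\circ$, so that it lifts to $V'$. The torsion of $g^*\Omega_V$ has length $J\cdot C$, and the quotient is the pull-back of $\mathcal Q$. If $\gamma$ is the genus of $C$, then (B2) and Riemann--Roch give
\begin{equation}\label{e-def}
\dim_{[g]}\Hom(C,V)\ge-K'\cdot C+d(1-\gamma).
\end{equation}

Assume that the first alternative fails. Fix $t>0$ and let $M=\frac12A+tN$. Then $K'+\rho^*M$ is not pseudo-effective, since otherwise $K'+\rho^*(A+tN)$ would be big and we could push it forward. By (B1), there is a curve $g\colon C\to V$ meeting $V^\circ$ with
$$\kappa:=-K'\cdot C>M\cdot C>0.$$
Choose a $\mathbb Q$-divisor $M'$ such that $M-M'$ and $M'-\frac12M$ are ample. Compose $g$ with the $k$-linear Frobenius morphism of degree $q\gg0$. On the source, which still has genus $\gamma$, choose a set $B$ of $\lfloor q\kappa/d\rfloor-\gamma$ points lying over $V^\circ$. Fixing their images imposes at most $d|B|$ conditions, so by \eqref{e-def} the morphism still moves. By (B3), there is a rational curve $\Gamma_t$ meeting $V^\circ$ with
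$$M'\cdot\Gamma_t\le\frac{2q\,M'\cdot C}{|B|}<2d.$$
Hence $A\cdot\Gamma_t<8d$ and $N\cdot\Gamma_t<4d/t$. The first inequality leaves only finitely many numerical classes for $\Gamma_t$, so the second gives $N\cdot\Gamma_t=0$ for $t\gg0$.
\end{proof}

\section{Subadjunction along a chain of sections}\label{s-cut}

In this section $(X,\Delta)$ is a pair, and $f\colon X\to S$, $H$, $m$ and $\fa$ are as in Lemma \ref{l-ideal}. We keep the notation of Subsection \ref{ss-trace}. In Subsection \ref{ss-chain} we filter the Frobenius neighbourhoods of a subspace which is cut out by successive sections. The other two subsections use this filtration to prove two subadjunction inequalities.

\subsection{Chains}\label{ss-chain}

\begin{defn}
Let $L_1,\dots,L_h$ be $\mathbb R$-line bundles on $X$. A \emph{chain of type $(L_1,\dots,L_h)$} is a sequence of closed subspaces
$$X=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_h,$$
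together with decompositions $L_i=\sum_j\alpha_{ij}P_{ij}$, where $0<\alpha_{ij}\le1$ and $P_{ij}\in\Pic(X)$, and sections $s_{ij}\in H^0(Z_{i-1},P_{ij})$, such that $Z_i$ is the zero space of $\prod_js_{ij}$ in $Z_{i-1}$.
\end{defn}

The sections may be zero divisors, and they need not extend to $X$. For an integer $t\ge0$, we set
$$P_i(t)=\sum_j\lfloor t\alpha_{ij}\rfloor P_{ij},\qquad s_i(t)=\prod_js_{ij}^{\lfloor t\alpha_{ij}\rfloor}\in H^0(Z_{i-1},P_i(t)).$$
For $\mathbf t=(t_1,\dots,t_h)\in\mathbb Z_{\ge0}^h$, let $P(\mathbf t)=\sum_iP_i(t_i)$. Note that $P(\mathbf t)-\sum_it_iL_i$ is a combination of the $P_{ij}$ with coefficients in $(-1,0]$.

For the rest of this section we fix a chain and a reduced irreducible component $W$ of $Z_h$. We assume that $W$ is proper over $k$ and of positive dimension. Let $I\subseteq\MO_X$ be its ideal, $\eta$ its generic point, and $\overline W$ its normalisation.

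\begin{lem}\label{l-filter}
There exists a coherent $\MO_W$-module $\mathcal G$ such that, for every $e$, the sheaf $\MO_X/I^{[q]}$ has a finite filtration in which each graded piece is either zero at $\eta$, or a quotient of $\mathcal G(-P(\mathbf t))$ for some $\mathbf t\in\mathbb Z_{\ge0}^h$.
\end{lem}

\begin{proof}
We first show, by induction on $i$, that $\MO_X/I^{[q]}$ has a finite filtration whose graded pieces are quotients of sheaves $\MO_{Z_i}(-P_1(t_1)-\dots-P_i(t_i))$. This is clear for $i=0$. Let $\mathcal Q$ be a graded piece at stage $i-1$, and let $\mathcal Q_t$ be the image of
$$s_i(t)\colon\mathcal Q(-P_i(t))\to\mathcal Q.$$
These subsheaves decrease, and $\mathcal Q_0=\mathcal Q$. Some $s_{ij}$ vanishes on $W$, and $I^{[q]}$ kills $\mathcal Q$, so $\mathcal Q_t=0$ for $t\gg0$. Since $\alpha_{ij}\le1$, the section $s_i(t+1)$ divides $s_i(t)\prod_js_{ij}$. Hence $\mathcal Q_t/\mathcal Q_{t+1}$ is a quotient of $\mathcal Q(-P_i(t))|_{Z_i}$, which completes the induction.

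Since $W$ is a component of $Z_h$, there is $b$ such that $I^b\MO_{Z_h}$ is zero at $\eta$. We refine the filtration using $I,I^2,\dots,I^b$, and take $\mathcal G=\bigoplus_{j<b}I^j\MO_{Z_h}/I^{j+1}\MO_{Z_h}$.
\end{proof}

\subsection{Components meeting the strongly $F$-regular locus}

In the next proof we select the last step of the filtration on which the trace is non-zero. The corresponding integers $t_1,\dots,t_h$ play the role of the $F$-threshold functions of \cite[\S3.2]{CTX}.

\begin{prop}\label{p-sub}
Let $c$ be as in Lemma \ref{l-threshold} and let $0<\varepsilon\le cm$. Assume that $W\not\subseteq\Sigma(X,\Delta)$. Then there exist $c_1,\dots,c_h\ge0$ such that
$$\Big(K_X+\Delta+\varepsilon H+\sum_ic_iL_i\Big)\Big|_{\overline W}-K_{\overline W}$$
is big.
\end{prop}

\begin{proof}
Let $A$ be the push-forward to $\overline W$ of an effective ample divisor on a Chow model. Choose a coherent ideal $\fg\subseteq\MO_X$, trivial at $\eta$, such that $\fg\MO_{\overline W}\subseteq\MO_{\overline W}(-A)$. Fix $l>0$ such that $\fg\fa^l\otimes\MO_X(lmH)$ is globally generated. Let $\mathcal H=\mathcal R\otimes\mathcal G$, and fix a basis $\gamma_1,\dots,\gamma_s$ of $\mathcal H_\eta$ over $k(W)$.

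For a point $w\in W$ of codimension one, let $\overline\MO_w$ be the normalisation of $\MO_{W,w}$. There is a Weil divisor $B$ on $\overline W$ such that
\begin{equation}\label{e-B}
\overline\MO_w(-B)\gamma_j\subseteq\operatorname{Im}(\mathcal H_w\to\mathcal H_\eta)\qquad\text{for all $w$ and $j$}.
\end{equation}
Indeed, $\overline\MO_w$ is finite over $\MO_{W,w}$, and the coefficient $0$ works for all but finitely many $w$. None of these choices depends on $e$.

Let $e$ be sufficiently divisible and let $u=\lfloor\varepsilon(q-1)/(lm)\rfloor$. By Lemma \ref{l-threshold}, the $q^{-1}$-linear map
$$\mathcal M:=\fa^{lu}\otimes\mathcal R(-aD)\xrightarrow{\ \Tr^e\ }\MO_X\longrightarrow\MO_W$$
is non-zero. It kills $I^{[q]}\mathcal M$. Lemma \ref{l-filter} induces a filtration of $\mathcal M/I^{[q]}\mathcal M$, and we consider the last step on which the map is non-zero. As $\MO_W$ is torsion free, the corresponding graded piece is not zero at $\eta$. Thus, for some $\mathbf t$, we obtain a non-zero $q^{-1}$-linear map of $\MO_W$-modules
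$$\psi\colon\fa^{lu}\otimes\mathcal H(-aD-P(\mathbf t))\to\MO_W.$$
Let
$$M=aD+ulmH+P(\mathbf t).$$
The global sections of $\fg^u\fa^{lu}\otimes\MO_X(ulmH)$ generate $\fa^{lu}\otimes\MO_X(ulmH)$ at $\eta$. So, for one such section $\sigma$, the map
$$\psi_\sigma=\psi(\sigma\otimes-)\colon\mathcal H(-M)\to\MO_W$$
is non-zero. Represent $M|_W$ by a Cartier divisor, so that $\psi_\sigma$ induces a map $\mathcal H_\eta\to k(W)$. For some $j$, the $q^{-1}$-linear map
$$\chi\colon k(W)\to k(W),\qquad\chi(x)=\psi_\sigma(x\gamma_j)$$
is non-zero.

We claim that $\chi$ maps $\overline\MO_w(uA-M-B)$ into $\overline\MO_w$ for each $w$ of codimension one. Near $w$, the image of $\sigma$ in $\fa^{lu}\otimes\MO_W(ulmH)$ has the form $\sum_ig_i\sigma_i$, where $g_i\in\fg^u\MO_{W,w}$ and the $\sigma_i$ are local sections. If $x\in\overline\MO_w(uA-M-B)$, then $g_ix\in\overline\MO_w(-M-B)$. By \eqref{e-B}, the element $g_ix\gamma_j$ comes from $\mathcal H(-M)_w$. Therefore
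$$\chi(x)=\sum_i\psi(\sigma_i\otimes g_ix\gamma_j)\in\MO_{W,w},$$
as claimed.

Outside a subset of codimension two, $\overline W$ is a smooth variety. By duality for $F^e$ on this variety, $\chi$ corresponds to a non-zero section of $(1-q)K_{\overline W}+M+B-uA$. The difference between $M$ and $(q-1)(K_X+\Delta+\varepsilon H)+\sum_it_iL_i$ is a combination of $D$, $H$ and the $P_{ij}$ with coefficients bounded independently of $e$. Hence there is a constant $b$, independent of $e$, such that
$$\Big((q-1)(K_X+\Delta+\varepsilon H)+\sum_it_iL_i\Big)\Big|_{\overline W}-(q-1)K_{\overline W}\succeq(u-b)A.$$
We choose $e$ so that $u>b$, and set $c_i=t_i/(q-1)$.
\end{proof}

\subsection{Curves meeting the klt locus}

If $W\subseteq\Sigma(X,\Delta)$, the trace may vanish identically along $W$. We then apply it to functions which vanish to high order along $W$, and measure the result by a valuation. The valuation is given by the following lemma, which is a form of the existence of peak points on a Shilov boundary (cf.\ \cite{Ber90}). For the relation between the trace map and log discrepancies of valuations, see also \cite{Can20}.

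\begin{lem}\label{l-val}
Let $R$ be a domain and let $\lambda\colon R\setminus\{0\}\to\mathbb R_{\ge0}$ satisfy
$$\lambda(x^i)=i\lambda(x),\qquad\lambda(xy)\ge\lambda(x)+\lambda(y),\qquad\lambda(x+y)\ge\min\{\lambda(x),\lambda(y)\}$$
whenever the terms are defined. Fix an integer $r>0$.

Then there is a valuation $v$ of the fraction field of $R$, with values in an ordered field containing $\mathbb R$, such that
\begin{enumerate}
\item $v(x)\ge\lambda(x)$ for all $0\ne x\in R$, and
\item if $x,z\in R\setminus\{0\}$ and $\beta\in\mathbb R$ satisfy $\lambda(y^rx)\ge\lambda(y^rz)-\beta$ for all $y\ne0$, then $v(x)\ge v(z)-\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T\subseteq R\setminus\{0\}$ be finite. The function $\Lambda(\mathbf n)=\lambda(\prod_{x\in T}x^{n_x})$ on $\mathbb Z_{\ge0}^T$ is non-negative, homogeneous and superadditive. It therefore defines a homogeneous concave function on $\mathbb R_{>0}^T$. Choose a point $\xi$ at which this function is differentiable, and let $v_T(x)$ be its partial derivative at $\xi$ in the direction indexed by $x$. By homogeneity, for bounded $\mathbf b$ we have
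$$\Lambda(ir\xi+\mathbf b)=ir\Lambda(\xi)+\sum_xb_xv_T(x)+o(1)\qquad(i\to\infty).$$
Let $y_i=\prod_{x\in T}x^{\lfloor i\xi_x\rfloor}$. For any $x_1,\dots,x_s\in T$, it follows that
$$\lim_{i\to\infty}\big(\lambda(y_i^rx_1\cdots x_s)-\lambda(y_i^r)\big)=v_T(x_1)+\dots+v_T(x_s).$$
Consequently $v_T$ satisfies the axioms of a valuation, as well as (1) and (2), as long as the elements to which it is applied lie in $T$. Choose an ultrafilter on the set of all $T$ which contains $\{T\mid x\in T\}$ for each $x\ne0$. Then $v=(v_T)_T$, with values in the corresponding ultrapower of $\mathbb R$, is the required valuation.
\end{proof}

Assume now that there is a \emph{log resolution} of $(X,\Delta,\fa)$. By this we mean a proper birational morphism $\pi\colon Y\to X$ from a smooth variety, such that $\fa\MO_Y$ is invertible, and such that its zero locus, the exceptional divisors and the strict transform of $\Delta$ lie in a simple normal crossing divisor $G$. For a prime divisor $E$ on $Y$, let $a(E)$ be its log discrepancy with respect to $(X,\Delta)$. Fix a rational number $c'>0$ such that $a(E)\ge c'\ord_E(\fa)$ whenever $a(E)>0$.

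\begin{prop}\label{p-curve}
Let $0<\varepsilon\le c'm$. Assume that $W$ is a curve which is not rational, that $(X,\Delta)$ is klt at $\eta$, and that $L_i\cdot W\le0$ for all $i$. Then
$$(K_X+\Delta+\varepsilon H)\cdot W>0.$$
\end{prop}

\begin{proof}
Let $C=\overline W$, let $\nu\colon C\to X$ be the natural morphism, and let $\kappa=(K_X+\Delta)\cdot W$.

\medskip
\noindent\textbf{Step 1: Slopes.} For a coherent sheaf $\mathcal F$ on $X$, define
$$\mu(\mathcal F)=\inf\frac{\deg\mathcal N}{\deg g}\in\mathbb R\cup\{\infty\}.$$
The infimum is over all finite covers $g\colon C'\to C$ by smooth curves and all line bundles $\mathcal N$ on $C'$ which receive a non-zero map from $g^*\nu^*\mathcal F$. This is the asymptotic minimal slope of the vector bundle $\nu^*\mathcal F/\text{torsion}$, and we use the same notation for bundles on $C$. If $\mathcal F\to\mathcal F'$ is surjective at $\eta$, then $\mu(\mathcal F')\ge\mu(\mathcal F)$. The slope of a filtered sheaf is at least the minimum of the slopes of its graded pieces. Since tensor products of nef bundles are nef \cite{Bar71}, we also have $\mu(\mathcal F\otimes\mathcal F')\ge\mu(\mathcal F)+\mu(\mathcal F')$.

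We claim that there is a constant $b$ such that, for all $\mathcal F$ and all $e$,
\begin{equation}\label{e-slope}
\mu(F^e_*\mathcal F)\ge\frac{\mu(\mathcal F)-b}q.
\end{equation}
If $\mathcal V$ is a vector bundle on $C$, then $F^{e*}F^e_*\mathcal V$ is filtered by the bundles $\mathcal V\otimes\omega_C^{j}$ with $0\le j<q$ (cf.\ \cite{Sun08}). As $\deg\omega_C\ge0$, we get $\mu(F^e_*\mathcal V)\ge\mu(\mathcal V)/q$. Next, let $\mathcal E$ be a coherent $\MO_W$-module, let $\mathcal V=\nu^*\mathcal E/\text{torsion}$, and let $\mathfrak f$ be the conductor divisor on $C$. Then $\mathcal E/\text{torsion}$ contains $\nu_*\mathcal V(-\mathfrak f)$, with equality at $\eta$. Hence
$$\mu(F^e_*\mathcal E)\ge\frac{\mu(\mathcal E)-\deg\mathfrak f}q.$$
Finally, $\nu^*F^e_*\mathcal F=\nu^*F^e_*(\mathcal F/I^{[q]}\mathcal F)$. By Lemma \ref{l-filter}, the sheaf $\mathcal F/I^{[q]}\mathcal F$ is filtered by sheaves which are zero at $\eta$ and by quotients of the $\MO_W$-modules $\mathcal F\otimes\mathcal G(-P(\mathbf t))$. Since $L_i\cdot W\le0$, the numbers $P(\mathbf t)\cdot W$ are bounded above. This proves \eqref{e-slope}.

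\medskip
\noindent\textbf{Step 2: A filtration of the local ring.} Let $R$ be the local ring of an \'etale chart of $X$ at a point over $\eta$. It is a normal domain. For $0\ne x\in R$, let
$$\lambda_0(x)=\sup\{\mu(J)\mid J\subseteq\MO_X\text{ a coherent ideal with }x\in JR\},\qquad\lambda(x)=\sup_{i\ge1}\frac{\lambda_0(x^i)}i.$$
Taking $J=\MO_X$ shows that $\lambda_0\ge0$.

We check that $\lambda(x)$ is finite. Choose a curve in $Y$ which dominates $W$. After blowing up points, we obtain a smooth variety $Y'\to Y$ and a smooth proper curve $C'\subseteq Y'$ dominating $W$. Let $\mathfrak n$ be the ideal of $C'$, and filter $\mathfrak n/\mathfrak n^2$ by line bundles of degree at most $b'\ge0$. Let $o$ be the order of $x$ at a point of $Y'\times_X\operatorname{Spec}R$ over the generic point of $C'$. If $x^i\in JR$, then $J\MO_{Y'}$ has order $j\le io$ along $C'$. We get a non-zero map from the pull-back of $J$ to $\mathfrak n^j/\mathfrak n^{j+1}=\operatorname{Sym}^j(\mathfrak n/\mathfrak n^2)$, and so a non-zero map to a line bundle of degree at most $jb'$. Thus $\lambda(x)\le ob'$.

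By considering sums and products of ideals, we see that $\exp(-\lambda_0)$ is a submultiplicative non-archimedean seminorm on $R$. Its spectral seminorm is $\exp(-\lambda)$. Therefore $\lambda$ satisfies the hypotheses of Lemma \ref{l-val}. Let $v$ be the resulting valuation, where $r$ is the index fixed in Subsection \ref{ss-trace}.

Let $\fg$ be the ideal of a smooth closed point $P$ of $W$, and choose $l>0$ such that $\fg\fa^l\otimes\MO_X(lmH)$ is globally generated. Its sections generate $\nu^*(\fa^l\otimes\MO_X(lmH))$ generically and vanish at $P$. Hence $\mu(\fa^l)\ge1-lmH\cdot W$. Writing $v(\fa)$ for the minimum of $v$ on $\fa R$, we obtain
\begin{equation}\label{e-va}
v(\fa)\ge\frac1l-mH\cdot W\qquad\text{and}\qquad v(\fa)\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 3: Logarithmic forms.} Let $\omega$ be a generator of $\MO_X(D)\otimes R$, viewed as a rational $r$-canonical form. Let $\theta$ be a logarithmic form as in \eqref{e-log}, and write $\omega=w\theta^r$. We claim that
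\begin{equation}\label{e-vw}
v(w)\le r\kappa.
\end{equation}
Choose $0\ne d\in R$ such that $z=d^rw\in R$ and $d\theta^{-j}\in\mathcal R_j\otimes R$ for $0\le j<r$. Let $0\ne y\in R$. If $q-1=ar+j$, then
$$(yd)^q\theta^{1-q}=(y^rz)^a\cdot(yd)^{j+1}\theta^{-j}\cdot\omega^{-a}\in(y^rz)^a\,\mathcal R(-aD)\otimes R.$$
By \eqref{e-log}, the trace of this element is $yd$. Suppose that $(y^rz)^i\in JR$ for a coherent ideal $J$. Then $yd\in J_eR$, where $J_e$ is the image of
$$\Tr^e\colon F^e_*\big(J^{\lfloor a/i\rfloor}\otimes\mathcal R(-aD)\big)\to\MO_X.$$
By \eqref{e-slope},
$$\lambda(yd)\ge\mu(J_e)\ge\frac{\lfloor a/i\rfloor\mu(J)+\mu(\mathcal R)-ar\kappa-b}q.$$
As $e\to\infty$, the right hand side tends to $\mu(J)/(ri)-\kappa$. Taking the supremum over $i$ and $J$, we get
$$\lambda(y^rd^r)\ge\lambda(y^rz)-r\kappa.$$
This holds for all $y\ne0$, so \eqref{e-vw} follows from Lemma \ref{l-val}(2).

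\medskip
\noindent\textbf{Step 4: Conclusion.} Since $v\ge0$ on $R$, the valuation $v$ has a centre on $Y_R=Y\times_X\operatorname{Spec}R$. Near the image of this centre in $Y$, choose \'etale coordinates $x_1,\dots,x_n$ such that $G\subseteq\{x_1\cdots x_n=0\}$, and let $\theta$ be the associated logarithmic form. On the corresponding open subset of $Y_R$, we have
$$\operatorname{div}(w)=r\sum_Ea(E)E,$$
where $E$ runs over the components of $\{x_1\cdots x_n=0\}$. The image in $X$ of each divisor which survives on $Y_R$ contains $W$. Since the pair is klt at $\eta$, these divisors satisfy $a(E)>0$, and hence $a(E)\ge c'\ord_E(\fa)$. Therefore $v(w)\ge rc'v(\fa)$. By \eqref{e-vw} and \eqref{e-va},
$$\kappa\ge c'v(\fa)\ge\frac\varepsilon m\,v(\fa)\ge\frac\varepsilon{lm}-\varepsilon H\cdot W,$$
which is the desired inequality.
\end{proof}

\begin{rem}\label{r-limit}
The proof of \eqref{e-slope} uses the nefness of $\omega_C$. We do not know a substitute for it when $\dim W\ge2$. This is why our results for klt singularities are stated only in dimension three.
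\end{rem}

\section{Proof of Theorem \ref{t-ample}}\label{s-ample}

We use the Nakai--Moishezon criterion in the following form \cite[Theorem 1.6]{FM23}: an $\mathbb R$-line bundle $L$ on a proper algebraic space is ample if $L^{\dim V}\cdot V>0$ for every positive dimensional integral closed subspace $V$. We also use that a line bundle which is ample on one fibre of a proper morphism of algebraic spaces is relatively ample over a neighbourhood of the corresponding point \cite[Tag 0D3A]{Stacks}.

\begin{proof}[Proof of Theorem \ref{t-ample}]
Cover $S$ by finitely many affine open subsets. Over each of them, choose $m$ and $\fa$ as in Lemma \ref{l-ideal} and $c$ as in Lemma \ref{l-threshold}. In case (b), a log resolution of $(X,\Delta,\fa)$ exists by Chow's lemma and \cite{CP08,CP09}, and we also choose $c'$ as before Proposition \ref{p-curve}. Let $\varepsilon_0$ be the minimum of the finitely many numbers $cm$ and $c'm$. Fix $\varepsilon$ and $N$ as in the statement, and write
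$$L(t)=K_X+\Delta+\varepsilon H+tN.$$

We first fix a closed point $s\in S$ and show that $L(t)$ is ample on the fibre $X_s$ for $t\gg0$. For this we work over one of the chosen affine open subsets containing $s$. Generators of the maximal ideal of $s$ define a chain of type $(0,\dots,0)$ and of some length $h_0$, with $Z_{h_0}=X_s$. Suppose that we have extended it to a chain of length $h\ge h_0$ such that, for each $h_0<i\le h$,
\begin{enumerate}
\item $L_i=L(\tau_i)$ for some $\tau_i\ge0$, and
\item $Z_{i-1}\setminus Z_i$ is affine and dense in $Z_{i-1}$.
\end{enumerate}
Let $W$ be a positive dimensional irreducible component of $Z_h$. We claim that $L(t)|_W$ is big for $t\gg0$. Since $N$ is nef on $W$, it is enough to find one such $t$. There are two cases.

\medskip
\noindent\textbf{Case 1: $W\not\subseteq\Sigma(X,\Delta)$.} Let $V\to\overline W$ be a Chow model and let $A$ be the push-forward of an effective ample divisor on $V$. By Proposition \ref{p-sub} and (1), there are $\alpha\ge1$, $t'\ge0$ and $\delta>0$ such that
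$$(\alpha L(0)+t'N)|_{\overline W}-K_{\overline W}\succeq2\delta A.$$
Let $V^\circ\subseteq V$ be a non-empty open subset on which $V\to W$ is an open immersion. A rational curve meeting $V^\circ$ maps birationally onto a rational curve in $X_s$, so $N$ is positive on it. Applying Lemma \ref{l-bb} and pushing forward, we find $t''>0$ with
$$K_{\overline W}+\delta A+t''N|_{\overline W}\succeq0.$$
The sum of the two relations shows that $L((t'+t'')/\alpha)|_W$ is big.

\medskip
\noindent\textbf{Case 2: $W\subseteq\Sigma(X,\Delta)$.} Since $\Sigma_0$ is finite over $S$, we have $W\not\subseteq\Sigma_0$. Thus we are in case (b), and the pair is klt at the generic point of $W$. At points of codimension one, klt pairs are strongly $F$-regular, so $W$ is a curve. If $N\cdot W>0$, the claim is clear. Otherwise $W$ is not rational, and $L(t)\cdot W$ does not depend on $t$. If this number were non-positive, then $L_i\cdot W\le0$ for all $i$, and Proposition \ref{p-curve} would give $L(0)\cdot W>0$, a contradiction. The claim is proven.

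\medskip
If $Z_h\ne\emptyset$, the claim and Lemma \ref{l-section} allow us to extend the chain by one step, preserving (1) and (2). The dimension drops at each step, so eventually $Z_h=\emptyset$.

Let $L=L(t)$ with $t\ge\max_i\tau_i$, and let $V\subseteq X_s$ be an integral closed subspace of dimension $d\ge1$. There is an index $i>h_0$ such that $V\subseteq Z_{i-1}$ and $V\not\subseteq Z_i$. As $V$ is proper and $V\setminus Z_i$ is affine, $V$ meets $Z_i$. Hence $L_i|_V$ is represented by the non-zero effective $\mathbb R$-Cartier divisor
$$D_V=\sum_j\alpha_{ij}\operatorname{div}(s_{ij}|_V).$$
Since $L-L_i$ is nef on $X_s$, it follows that $L$ is positive on all the curves in $X_s$. In particular it is nef there, and by induction on $d$ we have
$$L^d\cdot V\ge L^{d-1}\cdot L_i\cdot V=L^{d-1}\cdot D_V>0.$$
By the Nakai--Moishezon criterion, $L|_{X_s}$ is ample.

\medskip
It remains to make $t$ independent of $s$. Let $\mathbb V\subseteq\Pic(X)\otimes\mathbb R$ be a finite dimensional rational subspace containing all the $L(t)$. An element of $\mathbb V$ which is ample on $X_s$ lies in the interior of a rational simplex whose vertices are ample on $X_s$. These vertices are relatively ample over a neighbourhood of $s$. Thus ampleness on $X_s$ is an open condition on $(L,s)\in\mathbb V\times S(k)$. Since $S$ is quasi-compact and $N$ is $f$-nef, there is $t_0$ such that $L(t)$ is ample on all the fibres for $t\ge t_0$. For such $t$, the same is true of a neighbourhood of $L(t)$ in $\mathbb V$, again by quasi-compactness. The rational points of this neighbourhood are $f$-ample, and $L(t)$ is a convex combination of them.
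\end{proof}

\section{The projectivity criterion}\label{s-proj}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-three}]
We may assume that $f$ is surjective. An $f$-ample line bundle is positive on each curve $C$ in a fibre and non-negative on $\NE(X/S)$. So, if $f$ is projective, then $-[C]\notin\NE(X/S)$.

Conversely, assume that $-[C]\notin\NE(X/S)$ for every rational curve $C$ in a fibre. Let $N$ be an $\mathbb R$-line bundle whose class lies in the relative interior of the cone dual to $\NE(X/S)$. If $N$ vanishes on a class $z\in\NE(X/S)$, then so does the whole dual cone, and hence $-z\in\NE(X/S)$. Therefore $N$ is $f$-nef and positive on every rational curve in a fibre.

Let $\pi\colon Y\to X$ be a Chow model and let $A$ be a divisor on $Y$ which is ample over $S$. Since $X$ is $\mathbb Q$-factorial, $(X,0)$ is a pair and some positive multiple $H$ of $\pi_*A$ is Cartier. Over any open subset of $S$, the sections of $jA$ are sections of $j\pi_*A$, so $H$ is $f$-big. By Theorem \ref{t-ample}, $K_X+\varepsilon H+tN$ is $f$-ample for suitable $\varepsilon$ and $t$. Hence $f$ is projective.
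\end{proof}

\begin{proof}[Proof of Corollary \ref{c-kleiman}]
The line bundle $L$ is non-negative on $\NE(X/S)$ and positive on each curve $C$ in a fibre, so $-[C]\notin\NE(X/S)$. By Theorem \ref{t-main}, $f$ is projective. The second assertion is then Kleiman's criterion for projective morphisms.
\end{proof}

\end{document}
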